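\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=24mm, bottom=23mm, left=25mm, right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\pmat}{pm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\title{An elementary count of symmetric chain decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
We give a short, elementary proof of Tomon's theorem that the Boolean lattice $2^{[n]}$ has
$$\left(\frac{n}{2e}+o(n)\right)^{2^n}$$
symmetric chain decompositions. With one additional coupling argument, we show that the hypergrid $[t]^n$ has $(\Theta(n))^{t^n}$ of them, uniformly in $t$. This sharpens Tomon's estimate $n^{(1-o_n(1))t^n}$.
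\end{abstract}

\section{Introduction}

The subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion, form the \emph{Boolean lattice} $2^{[n]}$. A chain in this lattice is \emph{symmetric} if, for some $k$, it consists of one set of each of the sizes $k,k+1,\dots,n-k$. A partition into such chains is a \emph{symmetric chain decomposition} (SCD). The existence of SCDs goes back to de Bruijn, Tengbergen, and Kruyswijk \cite{BTK}. Greene and Kleitman \cite{GK} described one explicitly, and Griggs \cite{Griggs} obtained SCDs of a large class of posets from matchings.

Counting SCDs is a more recent problem. Tomon first gave a lower bound in \cite{Tomon16}, and then proved the following sharp estimate in \cite{Tomon}. See Dorward \cite{Dorward} for the same problem in lattices of integer partitions.

\begin{theorem}[\cite{Tomon}]\label{thm:Boolean}
The Boolean lattice $2^{[n]}$ has
$$\left(\frac{n}{2e}+o(n)\right)^{2^n}$$
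symmetric chain decompositions.
\end{theorem}

Tomon also considered the \emph{hypergrid} $[t]^n$, the product of $n$ chains of size $t$, which is the Boolean lattice when $t=2$. He showed that it has at least $n^{(1-\varepsilon)t^n}$ SCDs whenever $t\geq 2$ and $n>n_0(\varepsilon)$. We prove this in a stronger form.

\begin{theorem}\label{thm:hypergrid}
There is an absolute constant $n_0$ such that for all $n\geq n_0$ and $t\geq 2$, the number of symmetric chain decompositions of $[t]^n$ lies between
$$\left(\frac{n}{140}\right)^{t^n}\quad\text{and}\quad n^{t^n}.$$
\end{theorem}

The proofs in \cite{Tomon} rest on three substantial results: the solution of van der Waerden's permanent conjecture \cite{Egorychev,Falikman}, Br\'egman's inequality \cite{Bregman}, and an evenly distributed flow on $[t]^n$ due to Falgas-Ravry, R\"aty, and Tomon \cite{FRT}, whose analysis needs Fourier-analytic local limit estimates. Our purpose is to prove both theorems without any of them. Apart from standard estimates, Theorem \ref{thm:Boolean} needs only Birkhoff's theorem, and Theorem \ref{thm:hypergrid} needs in addition two textbook facts about the sizes of levels.

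For the lower bounds we keep the scheme of \cite{Griggs,Tomon}, in which the chains grow outwards from the middle by means of perfect matchings. To count these matchings, it is enough to colour even cycles with two colours. The upper bound in Theorem \ref{thm:Boolean} comes from a single random experiment on the whole lattice, with no induction over the levels and no concentration inequality. The main new ingredient is in the hypergrid, where the local limit estimates are replaced by the concavity of one piecewise linear function.

Section \ref{sect:prelim} fixes the notation. Theorem \ref{thm:Boolean} is proved in Section \ref{sect:Boolean}, and Theorem \ref{thm:hypergrid} in Section \ref{sect:grid}.

\section{Preliminaries}\label{sect:prelim}

Logarithms are natural, $0\log 0=0$, and all asymptotic notation is uniform in $t$. From now on, the coordinates of $[t]^n$ take the values $0,\dots,t-1$. The \emph{rank} of $x$ is $|x|=x_1+\dots+x_n$, the largest rank is $R=(t-1)n$, and the \emph{level} $L_k$ consists of the elements of rank $k$. We say that $y$ \emph{covers} $x$ if it is obtained by raising one coordinate of $x$ by 1. A \emph{symmetric chain} has one element of each of the ranks $k,\dots,R-k$ for some $k$. The map $x\mapsto\bar x=(t-1-x_1,\dots,t-1-x_n)$ reverses the order and sends $L_k$ to $L_{R-k}$.

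Let $N_r(s)$ be the number of elements of rank $s$ in $[t]^r$. Here $N_0(0)=1$, and $N_r(s)=0$ if $s$ is out of range. The next two facts are due to Anderson. For $t=2$ they are familiar properties of binomial coefficients.

\begin{lemma}[see \cite{Anderson}]\label{lemma:levels}
For $r\geq 1$, the sequence $N_r(0),\dots,N_r((t-1)r)$ is log-concave, and its maximum is $O(t^{r-1}/\sqrt r)$.
\end{lemma}

In particular, the level sizes do not decrease up to $m=\lfloor R/2\rfloor$. Write $W=|L_m|$ and $Q=L_0\cup\dots\cup L_{m-1}$. Every SCD has exactly $W$ chains, as each chain meets $L_m$ once. Also,
\begin{equation}\label{eq:Q}
W=O(t^n/\sqrt n)\qquad\text{and}\qquad t^n-2W\leq 2|Q|\leq t^n-W.
\end{equation}

By a \emph{flow} we mean a random rule for stepping from an element $x\notin L_R$ to an element covering it, which takes the uniform distribution on $L_k$ to the uniform distribution on $L_{k+1}$ for every $k<R$. (This is called a scaled normalized matching flow in \cite{FRT,Tomon}.) Thus the transition probabilities $f(x,y)$ satisfy $\sum_y f(x,y)=1$ for $x\in L_k$, and $\sum_x f(x,y)=|L_k|/|L_{k+1}|$ for $y\in L_{k+1}$. The entropy of the step from $x$ is
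$$h(x)=-\sum_y f(x,y)\log f(x,y).$$

Finally, $\pmat(G)$ denotes the number of perfect matchings of a graph $G$. A \emph{fractional perfect matching} is a non-negative weighting of the edges with sum 1 at every vertex. Birkhoff's theorem \cite{Birkhoff} states that in a bipartite graph, every such weighting is a convex combination of perfect matchings.

\section{Boolean lattice}\label{sect:Boolean}

We start by counting matchings. The following inequality is known, see \cite{Gurvits} for a stronger one, but it has a quick direct proof. The idea of blowing up the graph goes back to Bang and Friedland \cite{Friedland}, see the survey \cite{Schrijver}. A similar doubling step is used by Csikv\'ari \cite{Csikvari}.

\begin{lemma}\label{lemma:matchings}
If $G$ is a bipartite graph with $\ell$ vertices in each class, and $w$ is a fractional perfect matching of $G$, then
$$\log\pmat(G)\geq-\sum_{xy\in E(G)}w(xy)\log w(xy)-\ell.$$
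\end{lemma}

\begin{proof}
Form $G_q$ by replacing each vertex of $G$ with $q$ copies, and each edge with a complete bipartite graph. Merging the two copies of each vertex turns a perfect matching of $G_2$ into a union of disjoint even cycles, possibly of length 2. Colour their edges alternately red and blue. This gives two perfect matchings of $G$, and they determine the original matching once we know which copy of each vertex met the red edge. Hence $\pmat(G_2)\leq 2^{2\ell}\pmat(G)^2$. Since $G_{2q}=(G_q)_2$, induction gives
\begin{equation}\label{eq:double}
\pmat(G_q)\leq q^{q\ell}\pmat(G)^q\qquad\text{for }q=1,2,4,8,\dots.
\end{equation}

By Birkhoff's theorem and continuity, we may assume that the values of $w$ are dyadic rationals. Then $qw$ is integral for every large power $q$ of 2. Count the perfect matchings of $G_q$ with exactly $qw(xy)$ edges above each edge $xy$, by first distributing the copies of each vertex among its edges and then pairing them up. We get
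$$\pmat(G_q)\geq \frac{(q!)^{2\ell}}{\prod_{xy}(qw(xy))!}=\exp\Big(q\ell\log\frac qe-q\sum_{xy}w(xy)\log w(xy)+o(q)\Big),$$
by Stirling's formula and $\sum_{xy} w(xy)=\ell$. Compare this with (\ref{eq:double}) and let $q\to\infty$.
\end{proof}

The next lemma gives the lower bound in both theorems. The auxiliary graph in its proof comes from Griggs \cite{Griggs}, and was used for counting in \cite{Tomon}.

\begin{lemma}\label{lemma:lower}
For every flow on $[t]^n$, the number of SCDs of $[t]^n$ is at least
$$\exp\Big(2\sum_{x\in Q}h(x)-t^n\Big).$$
\end{lemma}

\begin{proof}
If $R$ is even, start with the elements of $L_m$ as one-element chains. If $R$ is odd, start with a perfect matching between $L_m$ and $L_{m+1}$, which exists because $f$ is a fractional one. For $k=m-1,\dots,0$, we extend the current decomposition of $L_{k+1}\cup\dots\cup L_{R-k-1}$ to the levels $L_k$ and $L_{R-k}$.

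Define a weighted bipartite graph with classes $L_k\cup L_{R-k-1}$ and $L_{k+1}\cup L_{R-k}$, using two copies of the middle level if it appears in both. Whenever $y$ covers $x\in L_k$, include the edges $xy$ and $\bar y\bar x$, each with weight $f(x,y)$. Also, for every current chain running from $L_{k+1}$ to $L_{R-k-1}$, join its two ends by an edge of weight $1-|L_k|/|L_{k+1}|\geq0$. These weights form a fractional perfect matching.

A perfect matching either matches the two ends of such a chain to each other, in which case we leave the chain alone, or matches both to new elements, in which case we add these to the chain. So distinct perfect matchings give distinct extensions by symmetric chains. By Lemma \ref{lemma:matchings}, whatever the earlier choices were, the number of extensions is at least
$$\exp\Big(2\sum_{x\in L_k}h(x)-|L_k|-|L_{k+1}|\Big).$$
Multiply over $k<m$, and note that $\sum_{k<m}(|L_k|+|L_{k+1}|)\leq 2|Q|+W\leq t^n$.
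\end{proof}

For the upper bound we visit the sets in a random order, as in Radhakrishnan's proof \cite{Radha} of Br\'egman's inequality.

\begin{proof}[Proof of Theorem \ref{thm:Boolean}]
Adding a uniformly random new element to a set is a flow on $2^{[n]}$, with $h(x)=\log(n-|x|)\geq\log(n/2)$ for $x\in Q$. By Lemma \ref{lemma:lower} and (\ref{eq:Q}), the number of SCDs is at least
$$\left(\frac n2\right)^{2^n-2W}e^{-2^n}=\left(\frac{n}{2e}+o(n)\right)^{2^n}.$$

In the other direction, give the sets $x$ independent uniform labels $\tau_x\in[0,1]$, and visit them in decreasing order of label. When $x$ is visited, it picks either nothing, or a set covering $x$ that has not yet been picked, all options being equally likely. Fix an SCD, and let $p$ be the probability that every set picks its successor in this SCD, with the tops of the chains picking nothing. Let $a_x$ be the number of options of $x$ if all earlier sets have picked in this way, which is a function of the labels. By Jensen's inequality,
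$$p=\E\prod_x\frac1{a_x}\geq\exp\Big(-\sum_x\E\log a_x\Big).$$

Let $b_x$ be the number of bottoms of chains that cover $x$. Apart from these and the successor of $x$, a set covering $x$ is available only if its own predecessor is visited after $x$. Hence
$$\E(a_x\mid\tau_x=u)\leq 2+b_x+u(n-|x|).$$
As $\sum_x b_x\leq nW$, the average of the right hand side over all $x$ is at most $\frac n2(u+\delta)$, where $\delta=4/n+2W/2^n=o(1)$. By the concavity of the logarithm,
$$2^{-n}\sum_x\E\log a_x\leq\int_0^1\log\Big(\frac n2(u+\delta)\Big)\,du=\log\frac{n}{2e}+o(1).$$
Thus $1/p\leq(\frac{n}{2e}+o(n))^{2^n}$, uniformly over all SCDs. Different SCDs correspond to disjoint events, so their number obeys the same bound.
\end{proof}

\section{The hypergrid}\label{sect:grid}

In view of Lemma \ref{lemma:lower}, we need a flow on $[t]^n$ with average entropy $\log n-O(1)$. Like \cite{FRT}, we build the flow one coordinate at a time, following Harper \cite{Harper}. However, as only an average is required, we can do without fine estimates on the level sizes.

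Consider a single coordinate first. For $r\geq1$ and $0\leq s<(t-1)r$, let $A$ and $B$ be the last coordinates of uniformly random elements of $[t]^r$ of rank $s$ and $s+1$, respectively. Their distributions on $\{0,\dots,t-1\}$ are
$$\mu(a)=\frac{N_{r-1}(s-a)}{N_r(s)}\qquad\text{and}\qquad\nu(a)=\frac{N_{r-1}(s+1-a)}{N_r(s+1)}.$$
Put $g(a)=\Pb(A\leq a)-\Pb(B\leq a)$. This is the mass that has to move from $a$ to $a+1$ in order to turn $\mu$ into $\nu$. Note that $g(-1)=g(t-1)=0$. Call a pair $(r,s)$ \emph{good} if $N_{r-1}(s-a)\geq N_r(s)/(2t)$ for all $a\in\{0,\dots,t-1\}$, and \emph{bad} otherwise.

\begin{lemma}\label{lemma:coordinate}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $0\leq g(a)\leq\mu(a)$ for all $a$, and $\sum_a g(a)=1/r$.
\item[(ii)] If $(r,s)$ is good, then $g(a)/\mu(a)\leq 18/r$ for all $a$.
\item[(iii)] The proportion of $x\in[t]^r$ for which $(r,|x|)$ is bad is $O(r^{-1/2})$.
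\end{enumerate}
\end{lemma}

\begin{proof}
(i) Log-concavity gives $\mu(b)\nu(c)\geq\mu(c)\nu(b)$ for $b<c$, so
$$g(a)=\sum_{b\leq a<c}\big(\mu(b)\nu(c)-\mu(c)\nu(b)\big)\geq0.$$
Raising the last coordinate shows that $A+1$ conditioned on $A\leq t-2$ has the same distribution as $B$ conditioned on $B\geq1$. Therefore
$$\Pb(B\leq a)\geq\Pb(B\leq a\mid B\geq1)=\Pb(A<a\mid A\leq t-2)\geq\Pb(A<a),$$
that is, $g(a)\leq\mu(a)$. By the symmetry of the coordinates, $\sum_a g(a)=\E B-\E A=\frac{s+1}{r}-\frac sr=\frac1r$.

(ii) Join the points $(\Pb(A\leq a),g(a))$, $a=-1,\dots,t-1$, by line segments. The slopes $1-\nu(a)/\mu(a)$ are non-increasing, so we get a concave function on $[0,1]$ that vanishes at both ends. If $\gamma=\max_a g(a)$, then its value at $u$ is at least $\gamma\min(u,1-u)$. Since $\mu\geq 1/(2t)$,
$$\frac1r=\sum_{a=0}^{t-1}g(a)\geq\frac{\gamma}{2t}\sum_{a=0}^{t-1}\min(a+1,t-1-a)=\frac{\gamma}{2t}\left\lfloor\frac{t^2}4\right\rfloor\geq\frac{\gamma t}{9}.$$
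Hence $g(a)/\mu(a)\leq 2t\gamma\leq18/r$.

(iii) We may assume that $r\geq2$. Write $M=N_{r-1}$. The numbers $M(s-t+1),\dots,M(s)$ have average $N_r(s)/t$. If $(r,s)$ is bad, then one of them is less than half of this average, so
$$\frac{N_r(s)}{2t}\leq\sum_{j=s-t+1}^{s-1}|M(j+1)-M(j)|.$$
As $M$ is unimodal, $\sum_{j\in\mathbb Z}|M(j+1)-M(j)|=2\max M$, and each $j$ occurs above for fewer than $t$ values of $s$. So the sum of $N_r(s)$ over the bad $s$ is at most $4t^2\max M$, which is $O(t^r/\sqrt r)$ by Lemma \ref{lemma:levels}.
\end{proof}

Now we describe the step from $x\in[t]^n\setminus L_R$. Write $S_r=x_1+\dots+x_r$, and examine the coordinates in the order $r=n,n-1,\dots,1$. On reaching $r$, take the functions $g$ and $\mu$ of the pair $(r,S_r)$. With probability $g(x_r)/\mu(x_r)$, raise $x_r$ by 1 and stop. Otherwise move on to $r-1$.

\begin{lemma}\label{lemma:flow}
This rule is well defined and is a flow. If $x$ is uniform in $L_k$, where $k<R$, then the index $I$ of the raised coordinate is uniform in $\{1,\dots,n\}$.
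\end{lemma}

\begin{proof}
We use induction on $n$. Let $x$ be uniform in $L_k$. By Lemma \ref{lemma:coordinate}(i), the first decision is well defined and raises $x_n$ with probability $1/n$. This settles the case $n=1$. In general, the last coordinate ends up with value $b$ with probability $\mu(b)-g(b)+g(b-1)=\nu(b)$, as it should.

Condition on $b$ and on the first decision. Then $(x_1,\dots,x_{n-1})$ is uniform in a level of $[t]^{n-1}$. If $x_n$ was raised, this level has rank $k+1-b$. If not, it has rank $k-b$, and it is not the top level because $\nu(b)>0$. In this case, by induction, the rule raises a uniformly distributed coordinate among the first $n-1$, and makes $(x_1,\dots,x_{n-1})$ uniform of rank $k+1-b$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hypergrid}]
An SCD is determined by the successors of the elements of rank less than $R/2$ and the predecessors of the elements of rank greater than $R/2$. This gives the upper bound $n^{t^n}$.

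For the lower bound, choose $x\in Q$ uniformly at random and step to $y$ by the flow $f$ of Lemma \ref{lemma:flow}. Then $I$ is uniform in $\{1,\dots,n\}$, and the average of $h$ over $Q$ is $\E\log(1/f(x,y))$. If $(I,S_I)$ is good, then $f(x,y)\leq18/I$ by Lemma \ref{lemma:coordinate}(ii).

We show that $(I,S_I)$ is rarely bad. Given $S_r,x_{r+1},\dots,x_n$ and the event that the rule reaches $r$, the vector $(x_1,\dots,x_r)$ is uniform in its level, so $x_r$ is raised with probability $1/r$. Thus $\Pb(I=r\mid S_r)\leq1/r$. Moreover, $|Q|\geq t^n/3$ for large $n$, so $(r,S_r)$ is bad with probability $O(r^{-1/2})$ by Lemma \ref{lemma:coordinate}(iii). Hence
$$\Pb\big((I,S_I)\text{ is bad}\big)\leq\Pb(I\leq\sqrt n)+\sum_{r>\sqrt n}O(r^{-3/2})=O(n^{-1/4}).$$
On this event we use only $f(x,y)\leq1$. As $\E\log I=\frac1n\log n!\geq\log(n/e)$, we obtain
$$\frac1{|Q|}\sum_{x\in Q}h(x)\geq\E\log\frac{I}{18}-O(n^{-1/4}\log n)\geq\log\frac{n}{18e}-o(1).$$
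By Lemma \ref{lemma:lower} and (\ref{eq:Q}), the number of SCDs is at least $\big((1-o(1))\frac{n}{18e^2}\big)^{t^n}$. Since $18e^2<140$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
I. Anderson, \emph{Combinatorics of Finite Sets}, Oxford University Press, 1987.

\bibitem{Birkhoff}
G. Birkhoff, Tres observaciones sobre el \'algebra lineal, \emph{Univ. Nac. Tucum\'an Rev. Ser. A} 5 (1946), 147--151.

\bibitem{Bregman}
L. M. Br\'egman, Some properties of nonnegative matrices and their permanents, \emph{Soviet Math. Dokl.} 14 (1973), 945--949.

\bibitem{BTK}
N. G. de Bruijn, C. van Ebbenhorst Tengbergen, and D. Kruyswijk, On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} 23 (1951), 191--193.

\bibitem{Csikvari}
P. Csikv\'ari, Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems, \emph{J. Eur. Math. Soc.} 19 (2017), 1811--1844.

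\bibitem{Dorward}
R. Dorward, On the number of symmetric chain decompositions of the minuscule lattices $L(m,n)$ and $M(n)$, arXiv:2606.15891 (2026).

\bibitem{Egorychev}
G. P. Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} 42 (1981), 299--305.

\bibitem{FRT}
V. Falgas-Ravry, E. R\"aty, and I. Tomon, Dedekind's problem in the hypergrid, arXiv:2310.12946 (2023).

\bibitem{Falikman}
D. I. Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981), 931--938.

\bibitem{Friedland}
S. Friedland, A lower bound for the permanent of a doubly stochastic matrix, \emph{Ann. of Math.} 110 (1979), 167--176.

\bibitem{GK}
C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, \emph{J. Combin. Theory Ser. A} 20 (1976), 80--88.

\bibitem{Griggs}
J. R. Griggs, Sufficient conditions for a symmetric chain order, \emph{SIAM J. Appl. Math.} 32 (1977), 807--809.

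\bibitem{Gurvits}
L. Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, arXiv:1106.2844 (2011).

\bibitem{Harper}
L. H. Harper, The morphology of partially ordered sets, \emph{J. Combin. Theory Ser. A} 17 (1974), 44--58.

\bibitem{Radha}
J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{Schrijver}
A. Schrijver, Bounds on permanents, and the number of 1-factors and 1-factorizations of bipartite graphs, in \emph{Surveys in Combinatorics}, Cambridge University Press, 1983, 107--134.

\bibitem{Tomon16}
I. Tomon, Decompositions of the Boolean lattice into rank-symmetric chains, \emph{Electron. J. Combin.} 23(2) (2016), P2.53.

\bibitem{Tomon}
I. Tomon, The number of symmetric chain decompositions, arXiv:2405.09322 (2024).

\end{thebibliography}

\end{document}
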